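\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\title{Ordered Membranes with Unbounded Hessians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solutions of the $N$-membranes problem are $C^{1,1}$ when all the membranes obey the same constant-coefficient operator. We show that this fails for different operators. First, for every small $\delta>0$, we find three uniformly elliptic operators with constant coefficients in $\R^2$ for which the problem has a solution homogeneous of degree $2-\delta$. Second, we prove in every dimension that two membranes are $C^{1,1}$ if their operators are close to proportional.

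In particular, for $N\geq3$ the contact pressures can be unbounded, and both the $C^{1,1}$ estimate and the $W^{2,p}$ estimates for large $p$ are false.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The regularity problem}

The $N$-membranes problem describes a stack of elastic membranes that may touch but cannot cross. Given positive definite symmetric $n\times n$ matrices $A_i$ and constants $f_i$, one minimizes
\[\sum_{i=1}^N\int\Bigl(\frac12A_i\nabla u_i\cdot\nabla u_i+f_iu_i\Bigr)\qquad\text{subject to}\quad u_1\geq u_2\geq\dots\geq u_N.\]
We call local minimizers \emph{solutions}, and write $L_iu=\tr(A_iD^2u)$. Convex combinations of translates preserve the constraint, so difference quotients show that solutions are in $W^{2,2}_{\rm loc}$. By convexity, they are exactly the ordered $W^{2,2}_{\rm loc}$ functions satisfying
\begin{equation}\label{eq:EL}
L_iu_i=f_i-\mu_i+\mu_{i-1},\qquad \mu_i\geq0,\qquad \mu_i(u_i-u_{i+1})=0,
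\end{equation}
with $\mu_0=\mu_N=0$. The function $\mu_i$ is the pressure between two consecutive membranes. Second derivatives jump where membranes separate, so $C^{1,1}$ is the best regularity one can hope for.

When the operators coincide, this regularity holds. For $N=2$, a case going back to Vergara-Caffarelli \cite{VC}, the gap $u_1-u_2$ solves the classical obstacle problem. For general $N$, Chipot and Vergara-Caffarelli \cite{CVC} proved $W^{2,p}$ estimates for every finite $p$, and Savin and Yu \cite{SY} obtained the optimal $C^{1,1}$ estimate. Both results rest on the boundedness of the pressures: a group of membranes in contact solves one equation whose right-hand side is the average of their forces, and this determines each $L_iu_i$.

For different operators, one only knows the sum of the $L_iu_i$ over such a group, and this does not bound the pressures. Caffarelli, De Silva, and Savin \cite{CDS} studied two membranes with different, possibly nonlocal, operators. They proved H\"older continuity in general, and $C^{1,\gamma}$ regularity when the orders are different. Caffarelli, Duque, and Vivas \cite{CDV} considered two fully nonlinear operators, and obtained $C^{1,1}$ regularity for the pair of Pucci operators. To our knowledge, the basic linear question has remained open:
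\[\text{Are solutions of \eqref{eq:EL} in $C^{1,1}_{\rm loc}$ when the matrices $A_i$ are different?}\]

\subsection{Main results}

The answer is negative, already for three membranes in the plane.

\begin{thm}\label{thm:main}
There is $\delta_0\in(0,1)$ such that, for every $\delta\in(0,\delta_0)$, there are positive definite $2\times2$ matrices $A_1,A_2,A_3$ and a solution $(u_1,u_2,u_3)$ in $\R^2$, with $f_1=f_2=f_3=0$, whose components are nonzero and homogeneous of degree $2-\delta$.

Near the origin both pressures are unbounded, and no $u_i$ belongs to $C^{1,\alpha}$ for $\alpha>1-\delta$, or to $W^{2,p}$ for $p\geq2/\delta$.
\end{thm}

The free boundary of this solution consists of four rays. In the four sectors between them one has, in cyclic order,
\begin{equation}\label{eq:pattern}
u_1>u_2>u_3,\qquad u_1=u_2>u_3,\qquad u_1=u_2=u_3,\qquad u_1>u_2=u_3.
\end{equation}
The three matrices are linearly independent. Hence, adding a common quadratic polynomial to the $u_i$ gives a counterexample for any prescribed constant forces. One may also add dummy variables, and replace the third membrane by $N-2$ copies with matrix $A_3/(N-2)$. Thus, $C^{1,1}$ regularity fails for all $N\geq3$ and $n\geq2$.

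\medskip

Our second result concerns two membranes, and is positive.

\begin{thm}\label{thm:two}
Let $n\geq2$ and $m>0$. There are $\kappa,C>0$, depending only on $n$ and $m$, such that if $|A_1-\Id|+|A_2-m\Id|\leq\kappa$, then every solution with $N=2$ in $B_1\subset\R^n$ satisfies
\[\sum_{i=1}^2\|D^2u_i\|_{L^\infty(B_{1/2})}\leq C\sum_{i=1}^2\bigl(\|u_i\|_{L^2(B_1)}+|f_i|\bigr).\]
\end{thm}

After a linear change of variables, this covers a neighborhood of every proportional pair. We do not decide whether the closeness assumption can be removed, nor how large $\delta$ can be in Theorem~\ref{thm:main}.

\subsection{Ideas of the proofs}

For Theorem~\ref{thm:main}, we start from two membranes that are piecewise quadratic and agree on a half-plane. On top we place a light membrane whose tension is almost entirely in one direction $e$. It behaves like a family of parallel strings. When the homogeneity is not an integer, these strings leave the second membrane close to the set $\{\partial_eu_2=0\}$, which fixes two of the rays. The load of the strings is resonant with the quadratic solutions of the problem below. For suitable parameters, this resonance is balanced exactly by lowering the homogeneity. In each sector the solution is an anisotropic complex power. Such powers are also glued across rays by Fern\'andez-Real \cite{FR}, for Bellman equations.

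For Theorem~\ref{thm:two}, perturbation theory gives $W^{2,p}$ bounds, but allows the Hessian to grow by a factor $1+C\kappa$ at each dyadic scale. To exclude this, we follow an averaged Hessian through the scales, in the spirit of Andersson, Lindgren, and Shahgholian \cite{ALS}. While the contact set is thin, the averaged Hessian of the gap decreases in norm, at a rate that controls the pressure. Once the contact set is thick, the solution is close to a half-space solution, and a linearization argument applies; compare \cite{And}.

Sections~\ref{sec:three} and~\ref{sec:two} are independent, and prove Theorems~\ref{thm:main} and~\ref{thm:two} respectively.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:three}

\subsection{Homogeneous solutions in a sector}

Write $X=(x,y)\in\R^2$. For $\omega=a+ib$ with $b>0$, let
\[L_\omega:=(\partial_y-a\partial_x)^2+b^2\partial_{xx},\qquad
\Omega_\omega:=\begin{pmatrix}0&1\\-|\omega|^2&2a\end{pmatrix},\qquad
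Z_\omega(X):=x\Id+y\Omega_\omega.\]
The equation $L_\omega U=0$ is equivalent to $\partial_y\nabla U=\Omega_\omega\partial_x\nabla U$. A positive combination $\sum m_jL_{\omega_j}$ equals $mL_\omega$, where $m=\sum m_j$ and $m\Omega_\omega=\sum m_j\Omega_{\omega_j}$.

The matrix $J_\omega:=(\Omega_\omega-a\Id)/b$ satisfies $J_\omega^2=-\Id$. Identifying $J_\omega$ with $i$ turns $Z_\omega(X)$ into $z=x+\omega y$. Given a continuous branch of $\arg z$, we may therefore define $Z_\omega(X)^\alpha:=|z|^\alpha\exp(\alpha\arg z\,J_\omega)$.

\begin{lem}\label{lem:sector}
Let $S$ be a closed sector of opening less than $2\pi$, and let $X_*\in S\setminus\{0\}$, $\xi\in\R^2$, and $|\delta|<1$. There is a $(2-\delta)$-homogeneous solution of $L_\omega U=0$ in $S\setminus\{0\}$ with
\begin{equation}\label{eq:transfer}
\nabla U(X)=Z_\omega(X)^{1-\delta}Z_\omega(X_*)^{\delta-1}\xi.
\end{equation}
\end{lem}

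\begin{proof}
The right-hand side $V$ is $(1-\delta)$-homogeneous and satisfies $\partial_yV=\Omega_\omega\partial_xV$. The first row says that $V$ is curl-free, so $V=\nabla U$ for $U=X\cdot V/(2-\delta)$. The second row is the equation.
\end{proof}

By Euler's identity, two such functions with the same gradient at one point of a ray match in $C^1$ along the whole ray.

\subsection{The two lower membranes}

The construction depends on a small $\delta>0$ and on parameters
\[(k,\beta,t,\lambda)\in(0,\infty)\times\R\times(0,1)\times(0,\infty),\]
which range in a compact set. Let
\[s:=\pi k\delta,\qquad \omega_1:=t+i\delta^2,\qquad \omega_2:=i,\qquad \omega_3:=\lambda+i,\]
and define
\[L_1:=sL_{\omega_1},\qquad L_2:=L_{\omega_2}=\Delta,\qquad L_3:=L_{\omega_3}.\]
Thus $L_1=s(\partial_{ee}+\delta^4\partial_{xx})$, where $e:=(-t,1)$. The relation $|\omega|^2=1+\lambda\operatorname{Re}\omega$ holds for $\omega_2$ and $\omega_3$ but not for $\omega_1$, so the operators are linearly independent. We also have
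\[L_2+L_3=2L_{\omega_0},\qquad \omega_0:=\frac\lambda2+ib,\qquad b:=\sqrt{1+\lambda^2/4}.\]
Set $\sigma_j:=|\omega_j|^2$ for $j=0,2,3$, that is,
\[\sigma_2=1,\qquad \sigma_0=1+\lambda^2/2,\qquad \sigma_3=1+\lambda^2.\]

For $r_j$ near $\sigma_j/t$, $j=0,2$, consider the points
\[X_1:=(1,0),\quad X_2:=(-r_2,1),\quad X_3:=(-1,\pi\beta\delta),\quad X_4:=(r_0,-1).\]
They are in counterclockwise order. Let $S_j$ be the closed sector from $X_j$ to $X_{j+1}$, with $X_5=X_1$. Starting from the gradient $\xi:=(1,0)$ at $X_1$, Lemma~\ref{lem:sector} gives three $(2-\delta)$-homogeneous $C^1$ functions:
\begin{itemize}
\item $U_2$ on $S_1\cup S_2$, annihilated by $L_2$ in $S_1$ and by $L_1+L_2$ in $S_2$;
\item $U_3$ on $S_1\cup S_2$, annihilated by $L_3$;
\item $U_0$ on $S_4\cup S_3$, annihilated by $L_2+L_3$ in $S_4$ and by $L_1+L_2+L_3$ in $S_3$.
\end{itemize}
These five operators remain elliptic at $\delta=0$. Hence the formulas for the $U_j$ are smooth in all the parameters for $\delta$ near zero. At $\delta=0$ they reduce to
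\begin{equation}\label{eq:base}
P_j(x,y):=\tfrac12(x^2-\sigma_jy^2),\qquad j=0,2,3.
\end{equation}
In particular, in each of their sectors,
\begin{equation}\label{eq:hess}
D^2U_j(X)=|X|^{-\delta}\bigl(D^2P_j+O(\delta)\bigr).
\end{equation}

\subsection{The upper membrane}

The upper membrane is free in $S_4\cup S_1$, and this determines $r_0$ and $r_2$. Since $r_0,r_2>t$, the points $X_2$ and $X_4$ lie on opposite sides of the line $\R e$, and $e$ is interior to $S_1$.

\begin{lem}\label{lem:top}
There are $r_j=\sigma_j/t+O(\delta)$, $j=0,2$, smooth in $(\delta,t,\lambda)$ up to $\delta=0$, with the following property. For small $\delta>0$, there is a $(2-\delta)$-homogeneous solution of $L_1U_1=0$ in $S_4\cup S_1$ such that
\[\nabla U_1(X_2)=\nabla U_2(X_2),\qquad \nabla U_1(X_4)=\nabla U_0(X_4),\qquad |\partial_{ee}U_1|\leq C\delta^2|X|^{-\delta}.\]
\end{lem}

\begin{proof}
Let $z=x+ty+i\delta^2y$ and $U_1=\operatorname{Re}(cz^{2-\delta})$, with $c\in\mathbb C$ and $\arg z(X_1)=0$. Then
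\[\arg z(X_2)=\pi-\arctan\frac{\delta^2}{r_2-t},\qquad \arg z(X_4)=-\arctan\frac{\delta^2}{r_0-t}.\]
The conditions $U_1(X_2)=U_2(X_2)$ and $U_1(X_4)=U_0(X_4)$ form a real linear system for $c$, whose coefficients are smooth up to $\delta=0$. Up to a smooth nonvanishing factor, its determinant is
\[\sin\bigl((2-\delta)(\pi+O(\delta^2))\bigr)=-\pi\delta+O(\delta^2).\]
So the system has a unique solution, and $\delta c$ is smooth up to $\delta=0$.

Since $\partial_ez=i\delta^2$, both $\partial_eU_1(X_2)$ and $\partial_eU_1(X_4)$ equal $\delta$ times a smooth function. The vector $e$ is transversal to both rays, so the gradients match exactly when
\[\partial_e(U_2-U_1)(X_2)=0,\qquad \partial_e(U_0-U_1)(X_4)=0.\]
At $\delta=0$ these equations read $tr_2-\sigma_2=0$ and $\sigma_0-tr_0=0$, by \eqref{eq:base}. The implicit function theorem gives $r_0$ and $r_2$.

Finally, $|z|\geq\delta^2|X|/C$, and therefore
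\[|\partial_{ee}U_1|\leq2|c|\delta^4|z|^{-\delta}\leq C\delta^{3-2\delta}|X|^{-\delta}.\qedhere\]
\end{proof}

From now on, $r_0$ and $r_2$ are given by this lemma.

\subsection{Matching on the last ray}

It remains to make the gradients of $U_0,U_2,U_3$ agree at $X_3$. At $\delta=0$ they all equal $-\xi$, so
\[Y_j:=-\frac{\nabla U_j(X_3)+\xi}{\pi\delta},\qquad j=0,2,3,\]
is smooth in $(\delta,k,\beta,t,\lambda)$ up to $\delta=0$. Let
\[\chi_j:=\frac{t(\sigma_j-t^2)}{\sigma_j|\omega_j-t|^2}>0,\qquad j=0,2.\]

\begin{lem}\label{lem:expansion}
At $\delta=0$,
\begin{align*}
Y_2&=(0,1)+\beta(0,1)+k\chi_2\,(t,1),\\
Y_3&=(\lambda,\sigma_3)+\beta(0,\sigma_3),\\
Y_0&=-b^{-1}(\lambda/2,\sigma_0)+\beta(0,\sigma_0)+\tfrac12k\chi_0\,(t,\sigma_0).
\end{align*}
\end{lem}

\begin{proof}
Regard $\delta$, $\phi=\pi\beta\delta$, and $s$ as independent variables. When all three vanish, $\nabla U_j(X_3)=-\xi$ whatever $r_0,r_2,\omega_1$ are. It therefore suffices to compute the first variation of $-\nabla U_j(X_3)$ in each of the three variables, with $r_j=\sigma_j/t$ and $\omega_1=t$. We write $\Omega_j,Z_j,J_j$ for the matrices associated with $\omega_j$.

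\emph{The degree.} If $\phi=s=0$, then $\arg z(X_3)=\pm\pi$, with the upper sign for $j=2,3$ and the lower sign for $j=0$. By \eqref{eq:transfer},
\[-\nabla U_j(X_3)=\exp(\mp\pi\delta J_j)\xi=\xi\pm\pi\delta\,\frac{(\operatorname{Re}\omega_j,\sigma_j)}{\operatorname{Im}\omega_j}+O(\delta^2).\]

\emph{The ray.} If $\delta=s=0$, then $-\nabla U_j(X_3)=-\nabla P_j(-1,\phi)=\xi+\phi(0,\sigma_j)$.

\emph{The load.} Let $\delta=\phi=0$. The function $U_3$ does not depend on $s$. For $j=0,2$, put $m_2=1$ and $m_0=2$. Adding $L_1$ replaces $\Omega_j$ by
\[\Omega_j'=\Omega_j+\frac{s}{m_j}(\Omega_1-\Omega_j)+O(s^2).\]
The operator changes at $\pm(-r_j,1)$. Two applications of \eqref{eq:transfer} give
\begin{align*}
-\nabla U_j(X_3)&=(\Omega_j'-r_j\Id)^{-1}(\Omega_j-r_j\Id)\xi\\
&=\xi-\frac{s}{m_j}(\Omega_j-r_j\Id)^{-1}(\Omega_1-\Omega_j)\xi+O(s^2).
\end{align*}
Here $(\Omega_1-\Omega_j)\xi=(0,\sigma_j-t^2)$. Since $r_j=\sigma_j/t$, we also have
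\[(\Omega_j-r_j\Id)(t,\sigma_j)=\bigl(0,-\sigma_j|\omega_j-t|^2/t\bigr).\]
Hence $-\nabla U_j(X_3)=\xi+\frac{s}{m_j}\chi_j\,(t,\sigma_j)+O(s^2)$.

Adding the three variations and dividing by $\pi\delta$ proves the lemma.
\end{proof}

\begin{prop}\label{prop:match}
For every small $\delta>0$, there are parameters $(k,\beta,t,\lambda)$, in a compact set independent of $\delta$, for which $Y_0=Y_2=Y_3$.
\end{prop}

\begin{proof}
Denoting components by superscripts, define
\begin{align*}
E_1&:=Y_2^1-Y_3^1,\qquad E_2:=Y_2^2-Y_3^2,\qquad E_4:=Y_0^1-Y_3^1,\\
E_3&:=t(Y_2^2+Y_3^2-2Y_0^2)-E_1+2\sigma_0E_4.
\end{align*}
We need all four to vanish. At $\delta=0$, Lemma~\ref{lem:expansion} and the identity $1+\sigma_3=2\sigma_0$ give
\begin{align*}
E_1&=kt\chi_2-\lambda, & E_2&=k\chi_2-\lambda^2(1+\beta),\\
E_3&=2\sigma_0(1+b^{-1})\bigl(t-\tau(\lambda)\bigr), & E_4&=\tfrac12\bigl(kt\chi_0-\lambda(2+b^{-1})\bigr),
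\end{align*}
where
\[\tau(\lambda):=\lambda\,\frac{\sigma_3b+\sigma_0}{2\sigma_0(1+b)}.\]
The function $\tau$ is continuous, with $\tau(0)=0$ and $\tau(\lambda)\geq\lambda/2$. Let $\lambda_*>0$ be the first point where $\tau=1$.

For $\lambda\in(0,\lambda_*)$ and $\delta=0$, the equations $E_3=0$, $E_1=0$, $E_2=0$ determine successively $t\in(0,1)$, $k>0$, and $\beta$. The Jacobian of $(E_3,E_1,E_2)$ with respect to $(t,k,\beta)$ is triangular and invertible. Along this curve of solutions, $E_4$ has the sign of
\[\frac{\chi_0-(2+b^{-1})\chi_2}{t}=\frac{\sigma_0-t^2}{\sigma_0|\omega_0-t|^2}-(2+b^{-1})\frac{1-t^2}{1+t^2},\qquad t=\tau(\lambda).\]
As $\lambda\downarrow0$, this tends to $-2$. As $\lambda\uparrow\lambda_*$, it has a positive limit, because $t\to1$ and $\sigma_0>1$. Fix $0<\lambda_-<\lambda_+<\lambda_*$ such that $E_4$ is negative at $\lambda_-$ and positive at $\lambda_+$.

By the implicit function theorem, for small $\delta$ the equations $E_1=E_2=E_3=0$ have a solution $(t,k,\beta)$ that is continuous in $\lambda\in[\lambda_-,\lambda_+]$ and uniformly close to the one above. Along it, $E_4$ still takes opposite signs at the endpoints, and so it vanishes at some $\lambda$.
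\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the parameters of Proposition~\ref{prop:match}, and define
\[(u_1,u_2,u_3):=\begin{cases}
(U_1,U_2,U_3)&\text{in }S_1,\\
(U_2,U_2,U_3)&\text{in }S_2,\\
(U_0,U_0,U_0)&\text{in }S_3,\\
(U_1,U_0,U_0)&\text{in }S_4.
\end{cases}\]
The gradients match on all four rays. Thus the $u_i$ are $C^1$, nonzero, and $(2-\delta)$-homogeneous, with $|D^2u_i|\leq C_\delta|X|^{-\delta}$. In particular, they are in $W^{2,2}_{\rm loc}$. By construction, $L_1u_1+L_2u_2+L_3u_3=0$ in each sector, so the equations in \eqref{eq:EL} hold with
\[\mu_1:=-L_1u_1,\qquad \mu_2:=L_3u_3.\]

We first check the pressures. The function $\mu_1$ vanishes in $S_4\cup S_1$. In $S_2\cup S_3$ we have $u_1=u_2$, and \eqref{eq:hess} gives
\[\mu_1\geq s|X|^{-\delta}(1-t^2-C\delta)>0.\]
Similarly, $\mu_2$ vanishes in $S_1\cup S_2$. In $S_3\cup S_4$ we have $u_2=u_3$ and
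\[\mu_2=|X|^{-\delta}\bigl(\sigma_3-\sigma_0+O(\delta)\bigr)>0.\]

We next check the order. In $S_4\cup S_1$, Lemma~\ref{lem:top} and \eqref{eq:hess} give
\[\partial_{ee}(u_1-u_2)\geq|X|^{-\delta}(1-t^2-C\delta)>0.\]
This sector is the union of the half-lines with direction $e$ issuing from its boundary, where $u_1-u_2$ vanishes together with its gradient. Hence $u_1>u_2$ in its interior. In the same way, $S_1\cup S_2$ is the union of the upward vertical half-lines issuing from its boundary, and there
\[\partial_{yy}(u_2-u_3)=|X|^{-\delta}\bigl(\lambda^2+O(\delta)\bigr)>0.\]
Hence $u_2>u_3$ in its interior.

This proves \eqref{eq:EL} and \eqref{eq:pattern}. The remaining assertions follow from homogeneity.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

Write $(u,v)=(u_1,u_2)$, $w=u-v$, $K=\{w=0\}$, and $L=L_1+L_2$. Multiplying the energy by $(1+m)/m$ and renaming $\kappa$, we may assume that
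\[|A_i-\theta_i^{-1}\Id|\leq\kappa,\qquad \theta_1,\theta_2>0,\qquad \theta_1+\theta_2=1.\]
The system is
\begin{equation}\label{eq:two}
L_1u=f_1-\mu,\qquad L_2v=f_2+\mu,\qquad \mu\geq0,\qquad w\geq0,\qquad \mu w=0.
\end{equation}
Since $D^2w=0$ a.e.\ in $K$, we have $Lu=Lv=f_1+f_2$ a.e.\ in $K$. Thus $u$ and $v$ solve nondivergence equations with bounded right-hand sides, whose coefficients, after normalization, are within $C\kappa$ of $\Id$. Fix $p=2n$. For small $\kappa$, the standard perturbation of the Calder\'on--Zygmund estimate gives
\begin{equation}\label{eq:W2p}
\|(u,v)\|_{W^{2,p}(B_{3/4})}\leq C\bigl(\|(u,v)\|_{L^2(B_1)}+|f_1|+|f_2|\bigr).
\end{equation}

\subsection{Solutions close to a half-space}

For $|\nu|=1$, let $a_i:=A_i\nu\cdot\nu$ and
\[H_{\nu,d}:=\tfrac12(x\cdot\nu-d)_+^2\,\bigl(a_1^{-1},-a_2^{-1}\bigr).\]
This pair solves \eqref{eq:two} with $(f_1,f_2)=(1,-1)$ and $\mu=\mathbf 1_{\{x\cdot\nu<d\}}$. We call a solution in $B_1$ \emph{$\eps$-flat} if $(f_1,f_2)=(1,-1)$, $w(0)=0$, and $\|(u,v)-H_{\nu,d}\|_{L^2(B_1)}\leq\eps$ for some $\nu$ and some $d\in[-1,1]$.

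\begin{lem}\label{lem:flat}
There are $\rho,\eps_0\in(0,1/4)$ and $C$, uniform for small $\kappa$, with the following property. If $(u,v)$ is $\eps$-flat with $0<\eps\leq\eps_0$, then there is a polynomial $h$ of degree at most two, with $Lh=0$ and $|D^2h|\leq C\eps$, such that
\[\frac{(u-h,v-h)(\rho x)}{\rho^2(1-L_1h)}\]
is $\eps/2$-flat.
\end{lem}

\begin{proof}
The displayed pair always solves \eqref{eq:two} with forces $(1,-1)$, so only the distance has to be estimated. Suppose that the conclusion fails along a sequence with $\eps\to0$, for constants $\rho$ and $C$ to be fixed below. We omit the index, and assume that $A_i$, $\nu$, and $d$ converge.

Let $(U,V):=((u,v)-H_{\nu,d})/\eps$, and let $\bar w,\bar\mu$ be the gap and the pressure of $H_{\nu,d}$. Note that $(\mu-\bar\mu)(w-\bar w)=-\mu\bar w-\bar\mu w$. Testing the equations for $U$ and $V$ with $\eta^2U$ and $\eta^2V$, where $\eta\in C_c^\infty(B_1)$, gives
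\[\int\eta^2\bigl(|\nabla U|^2+|\nabla V|^2\bigr)+\eps^{-2}\int\eta^2(\mu\bar w+\bar\mu w)\leq C_\eta.\]
So a subsequence converges in $L^2_{\rm loc}$ to a pair $(U_*,V_*)\in W^{1,2}_{\rm loc}$. Write $y=x\cdot\nu-d$ for the limiting values of $\nu$ and $d$. The second integral shows that $w/\eps\to0$ in $L^1_{\rm loc}(\{y<0\})$ and $\mu/\eps\to0$ in $L^1_{\rm loc}(\{y>0\})$. Hence
\[L_1U_*+L_2V_*=0\ \text{ in }B_1,\qquad U_*=V_*\ \text{ in }\{y<0\},\qquad L_1U_*=0\ \text{ in }\{y>0\}.\]
By \eqref{eq:W2p}, $w$ converges uniformly near the origin. Since $w(0)=0$, the limiting $d$ is nonnegative.

The limit problem is the Euler--Lagrange equation of the Dirichlet energy on the space of pairs that agree in $\{y<0\}$. Tangential difference quotients and the equations show that $U_*$ and $V_*$ are smooth up to $\{y=0\}$ from each side. Their one-sided $C^3$ norms in $B_{1/2}$ are bounded by a constant, as $\|(U_*,V_*)\|_{L^2(B_1)}\leq1$.

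If $d>\rho$, let $h_*$ be the second order Taylor polynomial of $U_*=V_*$ at $0$. Then $Lh_*=0$, $H_{\nu,d}=0$ in $B_\rho$, and $U_*=V_*=h_*+O(\rho^3)$ there.

If $d\leq\rho$, let $h_*$ be the Taylor polynomial at $d\nu$ from the side $\{y<0\}$. Again $Lh_*=0$, and in $B_\rho$
\begin{equation}\label{eq:taylor}
(U_*,V_*)=(h_*+y_+\ell_1,\ h_*-y_+\ell_2)+O(\rho^3)
\end{equation}
for some affine functions $\ell_i$. The equation $L_1U_*+L_2V_*=0$ across the plane gives $a_1\ell_1=a_2\ell_2$ on $\{y=0\}$. Put $y_\eps:=y+\eps a_1\ell_1$, and consider the pair
\begin{equation}\label{eq:family}
\eps(h_*,h_*)+\frac{1-\eps L_1h_*}{2}\,(y_\eps)_+^2\Bigl(\frac{1}{A_1\nabla y_\eps\cdot\nabla y_\eps},\ -\frac{1}{A_2\nabla y_\eps\cdot\nabla y_\eps}\Bigr).
\end{equation}
In each component, its $\eps$-derivative at $\eps=0$ differs from the main term of \eqref{eq:taylor} by a constant multiple of $y_+^2$. The $i$th components of both are annihilated by $L_i$ in $\{y>0\}$, so these multiples vanish.

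We now return to the sequence. Take $h=\eps(h_*+o(1)|x|^2)$ with $Lh=0$, and in the second case form \eqref{eq:family} with the data $A_i,\nu,d$ of the sequence. In both cases we find $\nu'$ and $d'\geq-o(1)$ such that
\[\|(u-h,v-h)-(1-L_1h)H_{\nu',d'}\|_{L^2(B_\rho)}\leq\eps\bigl(C\rho^{3+n/2}+o(1)\bigr).\]
After rescaling, the distance to $H_{\nu',\min\{d'/\rho,1\}}$ is at most $\eps(C\rho+o(1))$. Choosing $C\rho\leq1/4$ gives a contradiction.
\end{proof}

\subsection{The Hessian at a given scale}

Until the final proof, we assume that
\begin{equation}\label{eq:normal}
w(0)=0,\qquad \|(u,v)\|_{W^{2,p}(B_1)}+|f_1|+|f_2|\leq1.
\end{equation}
Extend $\mu$ by zero outside $B_1$, and write $\|g\|_r:=(|B_r|^{-1}\int_{B_r}|g|^p)^{1/p}$. Let $G_i$ be the fundamental solution of $-L_i$, and let $G=G_1+G_2$. Then
\[u=G_1*\mu+\varphi_1,\qquad -v=G_2*\mu+\varphi_2,\qquad \|\varphi_i\|_{C^3(B_{1/2})}\leq C.\]
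Define
\[Q_i(r):=D^2\varphi_i(0)+\int_{B_1\setminus B_r}\mu\,D^2G_i,\qquad Q:=Q_1+Q_2,\qquad q:=\tr Q,\]
so that $\tr(A_1Q_1)=f_1$ and $\tr(A_2Q_2)=-f_2$. We measure the pressure by
\[T(r):=r+\sum_{j\geq1}2^{-j}\|\mu\|_{2^jr},\qquad M(r):=r^{1/2}\max\Bigl\{1,\ \sup_{R\geq r}R^{-1/2}\|\mu\|_R\Bigr\}.\]
Note that $T\leq CM$, and that $M(Rr)\leq R^{1/2}M(r)$ for $R\geq1$.

Let $r\leq1/4$ and $s\in[r/2,r]$. Apply the Calder\'on--Zygmund estimate to $\mu\mathbf 1_{B_{2r}}$, and the bound $|D^3G_i|\leq C|x|^{-n-1}$ to the rest of $\mu$. This gives
\begin{equation}\label{eq:CZ}
\begin{gathered}
\|D^2u-Q_1(r)\|_r+\|D^2v+Q_2(r)\|_r\leq CT(r),\\
|Q_i(s)-Q_i(r)|\leq CM(r).
\end{gathered}
\end{equation}
If $\Phi$ is the Newtonian kernel, then $\nabla(G-\Phi)$ is homogeneous of degree $1-n$, and each of its $C^j$ norms on the unit sphere is $O(\kappa)$. The same argument therefore gives
\begin{equation}\label{eq:trace}
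\|\Delta w+\mu-q(r)\|_r\leq Cr+C\kappa M(r),\qquad |q(s)-q(r)|\leq C\kappa M(r).
\end{equation}
We will also use the identity
\begin{equation}\label{eq:mu}
\mu=(\Delta w+\mu)\mathbf 1_K\qquad\text{a.e.\ in }B_1.
\end{equation}

Call a scale $r$ \emph{good} if $r\leq\kappa^2$ and $M(r)\leq3|q(r)|$. The first condition implies $r\leq\kappa M(r)$.

\begin{lem}\label{lem:alternative}
There are $c,\rho_0>0$ such that, for small $\kappa$, one of the following holds at every good scale $r$.
\begin{enumerate}
\item[(a)] $\tr\bigl(Q(r)D^2G(x)\bigr)\leq-c|Q(r)|r^{-n}$ for all $x\in K\cap\partial B_r$.
\item[(b)] There are $r'\in[\rho_0r,r]$, $0<g\leq2|q(r)|$, and a quadratic polynomial $P$ with $|D^2P-Q_1(r)|\leq|q(r)|/\rho_0$, such that $(u-P,v-P)(r'x)/(gr'^2)$ is $\eps_0$-flat.
\end{enumerate}
\end{lem}

Here $|\cdot|$ denotes the Hilbert--Schmidt norm.

\begin{proof}
Take $c=1/(2|\mathbb S^{n-1}|)$, and suppose that the lemma fails along a sequence with $\kappa,\rho_0\to0$. Write $q=q(r)$ and
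\[\tilde w(x):=\frac{w(rx)}{r^2|q|},\qquad \tilde\mu(x):=\frac{\mu(rx)}{|q|}.\]
Then $\|\tilde\mu\|_R\leq3R^{1/2}$ for $R\geq1$. By \eqref{eq:trace}, along a subsequence, $\Delta\tilde w+\tilde\mu\to\operatorname{sign}q$ in $L^p_{\rm loc}(\R^n)$. Since $\tilde w\geq0$ and $\tilde w(0)=0$, Harnack's inequality bounds $\tilde w$ in $W^{2,p}_{\rm loc}$. Hence $Q(r)/|q|$ is bounded, by \eqref{eq:CZ}, and a subsequence of $\tilde w$ converges in $C^1_{\rm loc}$ to some $w_*$.

If $q<0$, then $\Delta w_*\leq-1$, which is impossible because $w_*$ has a minimum at $0$. So $q>0$, and \eqref{eq:mu} gives $\tilde\mu-\mathbf 1_{\{\tilde w=0\}}\to0$ in $L^p_{\rm loc}$. It follows that $\Delta w_*=1$ in $\{w_*>0\}$, and so
\[w_*\geq0,\qquad w_*(0)=0,\qquad \Delta w_*=\mathbf 1_{\{w_*>0\}}\quad\text{in }\R^n.\]
We use two theorems of Caffarelli; see \cite{Caf,PSU}. Every such global solution is convex. Moreover, at a free boundary point where the contact set has positive density, its blow-ups have the form $\frac12(x\cdot\nu)_+^2$.

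\emph{Case 1: $\{w_*=0\}$ has measure zero.} By Liouville's theorem, $w_*=\frac12x\cdot Q_*x$ with $Q_*\geq0$ and $\tr Q_*=1$. Also $\tilde\mu\to0$ in $L^p_{\rm loc}$, so $T(r)/q\to0$ by dominated convergence. Thus $Q(r)/q\to Q_*$, by \eqref{eq:CZ}. Every limit $x$ of points of $\{\tilde w=0\}\cap\partial B_1$ satisfies $x\cdot Q_*x=0$, and hence
\[\tr\bigl(Q_*D^2\Phi(x)\bigr)=\frac{n\,x\cdot Q_*x-\tr Q_*}{|\mathbb S^{n-1}|}=-2c.\]
Since $|Q_*|\leq1$, alternative (a) holds eventually, a contradiction.

\emph{Case 2: $\{w_*=0\}$ has positive measure.} This set is convex, so it has positive density at $0$. Hence a blow-up of $w_*$ at $0$ is either $0$ or $\frac12(x\cdot\nu)_+^2$. Set
\[\gamma:=\frac{\tr(A_2Q(r))}{\tr(A_1+A_2)},\qquad g_0:=\gamma\tr A_1,\]
and
\[P_0(x):=u(0)+\nabla u(0)\cdot x+\tfrac12x\cdot(Q_1(r)-\gamma\Id)x.\]
Then $LP_0=f_1+f_2$, $L_1P_0=f_1-g_0$, and $g_0/q\to1$. The pair $(u-P_0,v-P_0)(rx)/(g_0r^2)$ solves \eqref{eq:two} with forces $(1,-1)$, and is bounded in $W^{2,p}(B_1)$ by \eqref{eq:CZ}. A subsequence converges uniformly to $(h_*+\theta_1w_*,\,h_*-\theta_2w_*)$, with $h_*$ harmonic.

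Subtract the second order Taylor polynomial $h$ of $h_*$ at $0$, and rescale quadratically by a suitable small fixed factor. The limit pair is then within $\eps_0/2$ of $H_{\nu,0}$ or $H_{\nu,1}$ in $L^2(B_1)$. Along the sequence, correct $h$ by $o(1)|x|^2$ so that $Lh=0$, and note that $L_1h\to0$. Alternative (b) then holds eventually, with $P=P_0+g_0r^2h(\cdot/r)$ and $g=g_0(1-L_1h)$. This is again a contradiction.
\end{proof}

\subsection{Quadratic growth}

We now fix $\kappa$ small, and allow constants to depend on it.

\begin{prop}\label{prop:growth}
Under \eqref{eq:normal}, for every $r\leq1/4$ there are affine functions $\ell_1,\ell_2$ such that
\[\|(u-\ell_1,v-\ell_2)\|_{L^2(B_r)}\leq Cr^{2+n/2}.\]
\end{prop}

\begin{proof}
For $r\leq\kappa^2$ and $s\in[r/2,r]$, \eqref{eq:trace} and \eqref{eq:mu} give $\|\mu\|_s\leq|q(r)|+C_0\kappa M(r)$, with $C_0$ independent of $\kappa$. Therefore
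\begin{equation}\label{eq:recursion}
M(s)\leq\max\bigl\{(s/r)^{1/2}M(r),\ |q(r)|+C_0\kappa M(r)\bigr\}.
\end{equation}
Let $r_j=2^{-j}\kappa^2$. Let $\bar r$ be the first $r_j$ with $M(r_j)\leq2|q(r_j)|$, or $\bar r=0$ if there is none. For $r_j>\bar r$, \eqref{eq:recursion} gives $M(r_{j+1})\leq2^{-1/2}M(r_j)$. By \eqref{eq:CZ}, the functions $M,Q_1,Q_2$ are thus bounded by $C$ at all scales in $[\bar r,1/4]$.

If $M(r_j)\leq2|q(r_j)|$, then \eqref{eq:recursion} and \eqref{eq:trace} give, for $s\in[r_{j+1},r_j]$,
\[M(s)\leq2|q(r_j)|,\qquad M(r_{j+1})\leq\sqrt2\,|q(r_j)|,\qquad |q(s)|\geq\tfrac34|q(r_j)|.\]
By induction, every scale in $(0,\bar r]$ is good.

Let $\underline r$ be the supremum of the scales in $(0,\bar r]$ at which (a) fails, or $\underline r=0$ if there are none. Since $Q'(r)=-\int_{\partial B_r}\mu D^2G$ and $\mu$ vanishes outside $K$,
\[\frac{d}{dr}|Q(r)|\geq cr^{-n}\int_{\partial B_r}\mu\qquad\text{for a.e.\ }r\in(\underline r,\bar r).\]
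Integrating, we obtain
\[\int_{B_{\bar r}\setminus B_{\underline r}}\frac{\mu}{|x|^n}\leq C.\]
This bounds $Q_1$ and $Q_2$ separately on $(\underline r,\bar r]$, and hence also $M\leq3|q|$. By \eqref{eq:CZ}, $\|D^2u\|_r+\|D^2v\|_r\leq C$ for all $r\in(\underline r,1/4]$. Poincar\'e's inequality proves the claim at these scales.

If $\underline r>0$, choose $r\in(\underline r/2,\underline r]$ at which (b) holds. By \eqref{eq:CZ}, $|Q_i(r)|\leq C$, so $g+|D^2P|\leq C$. Iterating Lemma~\ref{lem:flat} produces polynomials $P_j$ and numbers $g_j>0$, starting from $P$ and $g$, such that
\[\frac{(u-P_j,v-P_j)(\rho^jr'x)}{g_j(\rho^jr')^2}\]
is $2^{-j}\eps_0$-flat, and
\[|D^2P_{j+1}-D^2P_j|+|g_{j+1}-g_j|\leq C2^{-j}g_j.\]
Thus $g_j$ and $D^2P_j$ remain bounded. This proves the claim at the scales $\rho^jr'$. Since $r'\geq\rho_0\underline r/2$, it follows at all the remaining scales.
\end{proof}

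\begin{proof}[Proof of Theorem~\ref{thm:two}]
Normalize the sum on the right-hand side to be one. By \eqref{eq:W2p} and scaling, the conclusion of Proposition~\ref{prop:growth} holds at every point of $K\cap B_{5/8}$, for all $r\leq1/32$. This bounds $D^2u$ and $D^2v$ at the points of $K\cap B_{1/2}$ where $u$ and $v$ are twice differentiable, and so almost everywhere in that set.

Let $x\in B_{1/2}\setminus K$ and $d=\operatorname{dist}(x,K)$. In $B_d(x)\cap B_1$ we have $L_1u=f_1$ and $L_2v=f_2$. If $d\geq1/64$, interior estimates bound $D^2u(x)$ and $D^2v(x)$. Otherwise, apply the proposition at a nearest point of $K$ with $r=2d$. Interior estimates for $u-\ell_1$ and $v-\ell_2$ in $B_d(x)$ then give the same bound.
\end{proof}

\end{document}
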